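# A SHORT PROOF OF THE RISK BOUND FOR RIDGE ESTIMATION OF A POINT-SPREAD FUNCTION

Claude

*Autonomous unpublished manuscript*

A point-spread function can be estimated by recording a known rectangular pattern and dividing in the Fourier domain, with a ridge to guard against the zeros of the divisor. Hall and Qiu gave a bound for the mean squared error of this estimator in any dimension. We prove their bound from one pointwise inequality, which covers bias and variance together, and one elementary integral. The argument yields the exact order of the worst-case risk. It thereby establishes the published bound for every choice of parameters for which that bound is true. It also identifies the exceptions, which occur only for extremely small ridges.

## 1. Introduction.

An imaging device blurs what it records and adds noise. To calibrate the device, one can point it at a known test pattern $\psi$ and observe

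$$
Y(j)=\sum_{k}\phi(j-k)\psi(k)+N(j),\qquad j\in\mathbb Z^d, \tag{1.1}
$$

where $N$ is noise and $\phi$ is the unknown point-spread function. If $\psi$ is the indicator of a box, its Fourier transform vanishes on a grid of hyperplanes. Recovery of $\phi$ is unstable near these hyperplanes, and most of all where they cross.

Hall and Qiu [5] proposed a ridge estimator for this problem. Their main result, Theorem 3.1 of [5], bounds its mean squared error. Hall and Meister [4] studied the corresponding estimator in univariate density deconvolution. Other treatments of kernels with Fourier zeros include those of Johnstone and Raimondo [6], Carrasco and Florens [2], Delaigle and Meister [3] and Belomestny and Goldenshluger [1]. We know of no earlier proof of the multivariate theorem other than the original one.

That proof treats bias and variance separately. Each is reduced, using an auxiliary family of ridges, to integrals over the sets $\{s_1\cdots s_d\le\delta\}$, and these are estimated by two inductions on the dimension. The bias calculation also needs a frequency cut-off, and it leaves frequencies near the coordinate hyperplanes to a further, similar argument.

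We instead majorize the whole risk integrand by a multiple of $\{\delta/(s_1\cdots s_d+\delta)\}^2$. This function can be integrated exactly in $s_1$, and the result is dominated by a product of functions of one variable. Sublevel sets, inductions and auxiliary ridges are not needed, and the entire frequency range is covered by a single sum. Parseval's identity is the only outside result used.

From [5] we keep the Parseval formula for the risk and the division of frequency space into period cells; the latter is used in [4] as well. Averaging one quantity that contains both bias and variance, after replacing a sine by a distance to a lattice, has a discrete univariate precedent in [6]. The function $\delta/(y+\delta)$ is familiar as the bias factor in Tikhonov regularization; see, for example, [2].

The statement in [5] needs one qualification. It allows the ridge to tend to zero arbitrarily fast, and in that generality it is false (Remark 3.4). We prove an upper bound that holds with no additional assumption, and we show by a separate example that it is attained. Our bound therefore implies every valid case of the published one.

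Section 2 describes the estimator, Section 3 states the results and Section 4 gives the proofs. The new proof of the main theorem is Section 4.1.

## 2. Models and estimators.

2.1. *Blur, noise and test signal.* The setting is that of [5]. The $N(j)$ are independent and identically distributed, with mean zero and variance $\sigma_n^2$, where $n$ is the number of pixels per unit length. The function $\phi$ sums to 1 and is supported in the lattice ball $\mathcal R$ of radius $\lambda_n$ about the origin, where $n/\lambda_n$ is bounded.

The signal $\psi$ is the indicator of a box whose sides contain $c_1n,\dots,c_dn$ pixels. The $c_\ell$ may depend on $n$, but stay bounded away from zero and infinity. The box lies in a known set $\mathcal S$ within distance $O(n)$ of the origin. Thus the blurred signal is supported in $\mathcal T=\mathcal R+\mathcal S$, and $\#\mathcal T=O(\lambda_n^d)$.

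2.2. *Fourier transforms.* Write $f^{\rm Ft}(u)=\sum_j f(j)e^{iu^{\rm T}j}$, restricting the sum to $\mathcal T$ when $f=Y$. For $t\in\mathcal A_n=[-n\pi,n\pi]^d$, put $\phi_n^{\rm Ft}(t)=\phi^{\rm Ft}(t/n)$ and $\psi_n^{\rm Ft}(t)=n^{-d}\psi^{\rm Ft}(t/n)$. Summing geometric series gives

$$
|\psi_n^{\rm Ft}(t)|=\prod_{\ell=1}^d\left|\frac{\sin(c_\ell t_\ell/2)}{n\sin(t_\ell/2n)}\right|. \tag{2.1}
$$

2.3. *The ridge estimator.* Let $\langle t\rangle=1+\|t\|$ and $w(t)=\prod_\ell(|t_\ell|\vee1)$. Given $q>0$ and $h=h_n\in(0,1]$, the ridge is

$$
\rho_n(t)=h\|t\|^q/w(t),\qquad \rho(u)=n^d\rho_n(nu).
$$

For a fixed $r\ge0$, the estimator is

$$
\hat\phi(j)=\frac1{(2\pi)^d}\int_{[-\pi,\pi]^d}\frac{\psi^{\rm Ft}(-u)\,|\psi^{\rm Ft}(u)|^r\,Y^{\rm Ft}(u)}{\{|\psi^{\rm Ft}(u)|\vee\rho(u)\}^{r+2}}\,e^{-ij^{\rm T}u}\,du. \tag{2.2}
$$

## 3. Theoretical properties.

3.1. *The risk.* Let $\mathrm{MSSE}=E\sum_j|\hat\phi(j)-\phi(j)|^2$, and define

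$$
\nu_n=n^{-2d}\sigma_n^2\,\#\mathcal T,\qquad M=|\psi_n^{\rm Ft}|\vee\rho_n,\qquad x=|\psi_n^{\rm Ft}|/M\in[0,1].
$$

The variable $Y^{\rm Ft}(u)$ has mean $\phi^{\rm Ft}(u)\psi^{\rm Ft}(u)$ and variance $\sigma_n^2\,\#\mathcal T$. Hence Parseval's identity and the substitution $u=t/n$ give

$$
n^d\,\mathrm{MSSE}=\frac1{(2\pi)^d}\int_{\mathcal A_n}H(t)\,dt,\qquad
H=\frac{\nu_n\,x^{2r+2}}{M^2}+(1-x^{r+2})^2|\phi_n^{\rm Ft}|^2. \tag{3.1}
$$

3.2. *The class of blur functions.* As at (3.3) of [5], $\mathcal F$ denotes any class of sequences of blur functions, indexed by $n$, that meet the conditions of Section 2.1 and the following decay condition. For every positive sequence $\varepsilon_n\downarrow0$ there is a constant $C$ such that, for all large $n$, all $\phi\in\mathcal F$ and all $t\in\mathcal A_n$,

$$
|\phi_n^{\rm Ft}(t)|\le
\begin{cases}
C\langle t\rangle^{-p}, & \|t\|\le n\varepsilon_n,\\
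C(n\varepsilon_n)^{-d}, & \|t\|>n\varepsilon_n.
\end{cases} \tag{3.2}
$$

We write $a\lesssim b$ if $a\le Cb$ for all large $n$, and $a\asymp b$ if also $b\lesssim a$. The constant may depend on $d,p,q,r$, on $\mathcal F$ and on the bounds in Section 2.1. It does not depend on $n$, $h$, $\sigma_n$, the frequency or the member of $\mathcal F$.

3.3. *Upper bound to the risk.* Define the bounded function

$$
G(\delta)=\delta\{\log(e/\delta)\}^{d-1}\quad(0<\delta\le1),\qquad G(\delta)=1\quad(\delta>1).
$$

**THEOREM 3.1.** *If $r\ge0$, $q>3d$ and $p>\frac12(d+q)$, then*

$$
\sup_{\phi\in\mathcal F}n^d\,\mathrm{MSSE}\lesssim R_n\equiv(\nu_nh_n^{-1}+h_n)\{\log(e/h_n)\}^{d-1}+n^{-d}G(h_nn^q). \tag{3.3}
$$

REMARK 3.1 (*The bound of Hall and Qiu*). Put $\kappa_n=n^{-d}\lambda_n^d\sigma_n^2$. Under the hypotheses above, with $\kappa_n\to0$ and $h_n\downarrow0$, Theorem 3.1 of [5] asserts that

$$
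\sup_{\phi\in\mathcal F}n^d\,\mathrm{MSSE}=O(b_n),\qquad b_n=(\kappa_nh_n^{-1}+h_n)(\log n)^{d-1}. \tag{3.4}
$$

Our theorem gives (3.4) whenever $R_n=O(b_n)$, and Remark 3.4 shows that this condition is necessary. Since $\nu_n\lesssim\kappa_n$, the condition holds if

$$
\log(1/h_n)=O(\log n)\qquad\text{and}\qquad n^{-d}=O(b_n).
$$

In particular, (3.4) holds at every noise level when $h_n\gtrsim n^{-d}$. When $\kappa_n\gtrsim n^{-2d}$, it holds for every $h_n$ that is bounded below by a power of $n$, because $b_n\gtrsim\kappa_n^{1/2}$. This includes the choice $h_n\asymp\kappa_n^{1/2}$, which gives the rate $\kappa_n^{1/2}(\log n)^{d-1}$ at (3.7) of [5].

REMARK 3.2 (*Size of the variance term*). In fact $\nu_n\lesssim n^{-d}\kappa_n$, so the coefficient of $h_n^{-1}$ in (3.3) is smaller than that in (3.4). The two are of the same order if the radius of $\mathcal R$ is read as $n\lambda_n$ pixels, which is the scale of the functions used for the minimax lower bound in [5]. Our proof involves the radius only through $\#\mathcal T$, so it covers either reading. We do not revisit the minimax bound.

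3.4. *Lower bound to the risk.* The next result concerns the estimator (2.2). It is not used in proving Theorem 3.1.

**THEOREM 3.2.** *Under the conditions of Theorem 3.1, there is a sequence of blur functions, satisfying the conditions of Section 2.1 and (3.2), and not depending on $h_n$ or $\sigma_n$, for which $n^d\,\mathrm{MSSE}\gtrsim R_n$.*

REMARK 3.3 (*Sharpness*). For any class that contains this sequence, the worst-case risk is of exact order $R_n$. In particular, the exponent $d-1$ of the logarithm cannot be reduced for this estimator.

REMARK 3.4 (*Range of validity of the published bound*). By the two theorems, (3.4) holds for all classes $\mathcal F$ if and only if $R_n=O(b_n)$. This condition can fail. Take $\lambda_n=n$ and $\sigma_n=h_n$, so that $b_n=2h_n(\log n)^{d-1}$. If $h_n=n^{-2d}$, then $R_n\ge n^{-d}$. If $d\ge2$ and $h_n=e^{-n}$, then $R_n\ge h_nn^{d-1}$. In both cases the hypotheses of [5] hold but $R_n/b_n\to\infty$.

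The first failure can be traced to (5.4) of [5], where the remainder is proportional to $\sigma_n^2$ although the high-frequency bias does not depend on the noise. The second comes from replacing $\log(1/h_n)$ by $\log n$.

## 4. Proofs.

4.1. *Proof of Theorem* 3.1. Condition (3.2) implies that

$$
|\phi_n^{\rm Ft}(t)|\lesssim\langle t\rangle^{-p}+n^{-d},\qquad t\in\mathcal A_n. \tag{4.1}
$$

Indeed, the best constant $K_n$ in (4.1) is $O(\varepsilon_n^{-d})$ however slowly $\varepsilon_n\downarrow0$, and so it is bounded. [Otherwise, starting from an $n_0$ beyond which $K_n$ is finite, the choice $\varepsilon_n=n^{-1}+(\max_{n_0\le i\le n}K_i)^{-1/(2d)}$ gives a contradiction.]

Next, $1-x^{r+2}\le\rho_n/M$, because the left side is 0 if $|\psi_n^{\rm Ft}|\ge\rho_n$ and the right side is 1 otherwise. Therefore

$$
H\le\frac{\nu_n+\rho_n^2|\phi_n^{\rm Ft}|^2}{M^2}. \tag{4.2}
$$

Let $s_\ell\in[0,1]$ be the distance from $c_\ell t_\ell/\pi$ to the nearest even integer. We claim that

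$$
w(t)M(t)\gtrsim s_1\cdots s_d+h\langle t\rangle^q. \tag{4.3}
$$

In (2.1), each numerator has absolute value $\sin(\pi s_\ell/2)\ge s_\ell$, and each denominator has absolute value at most $|t_\ell|/2$. Thus $wM\ge s_1\cdots s_d$. If some $c_\ell|t_\ell|$ exceeds $\pi$, then also $wM\ge h\|t\|^q\asymp h\langle t\rangle^q$. If none does, then $s_\ell=c_\ell|t_\ell|/\pi$, and so $wM\ge\prod_\ell(2c_\ell/\pi)\gtrsim h\langle t\rangle^q$. This proves (4.3).

Multiply the numerator and denominator of (4.2) by $w^2$. Using (4.1), (4.3) and the inequalities $w\le\langle t\rangle^d$ and $w\rho_n\le h\langle t\rangle^q$, we obtain

$$
H(t)\lesssim\bigl(\nu_nh^{-2}\langle t\rangle^{2d-2q}+\langle t\rangle^{-2p}+n^{-2d}\bigr)\left(\frac{h\langle t\rangle^q}{s_1\cdots s_d+h\langle t\rangle^q}\right)^2. \tag{4.4}
$$

It remains to average the last factor. For $\delta>0$, put

$$
J(\delta)=\int_{[0,1]^d}\left(\frac{\delta}{s_1\cdots s_d+\delta}\right)^2ds.
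$$

**LEMMA 4.1.** *For all $a,\delta>0$, we have $J(a\delta)\le(a\vee1)J(\delta)$ and $J(\delta)\le G(\delta)$.*

PROOF. Integration in $s_1$ gives

$$
J(\delta)=\int_{[0,1]^{d-1}}\frac{\delta}{s_2\cdots s_d+\delta}\,ds_2\cdots ds_d,
$$

which is read as $\delta/(1+\delta)$ when $d=1$. The first inequality and the bound $J\le1$ are immediate. If $\delta\le1$, then $s_2\cdots s_d+\delta\ge\prod_{\ell\ge2}(s_\ell\vee\delta)$, since the latter product either equals $s_2\cdots s_d$ or is at most $\delta$. Hence

$$
J(\delta)\le\delta\left(\int_0^1\frac{ds}{s\vee\delta}\right)^{d-1}=G(\delta).\qquad\square
$$

For $k\in\mathbb Z^d$, let $Q_k$ be the box on which $k_\ell\le c_\ell t_\ell/\pi\le k_\ell+1$ for each $\ell$. On $Q_k$ we have $\langle t\rangle\asymp\langle k\rangle$, and $t\mapsto s$ is an affine bijection onto $[0,1]^d$ with Jacobian of order 1. Only $O(n^d)$ of the boxes meet $\mathcal A_n$, and each of these has $\langle k\rangle\lesssim n$. Integrating (4.4) over them and applying the lemma,

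$$
\begin{aligned}
n^d\,\mathrm{MSSE}
&\lesssim\sum_{k:\,Q_k\cap\mathcal A_n\ne\emptyset}\bigl(\nu_nh^{-2}\langle k\rangle^{2d-2q}+\langle k\rangle^{-2p}+n^{-2d}\bigr)J(h\langle k\rangle^q)\\
&\lesssim G(h)\sum_{k\in\mathbb Z^d}\bigl(\nu_nh^{-2}\langle k\rangle^{2d-q}+\langle k\rangle^{q-2p}\bigr)+n^{-d}G(hn^q).
\end{aligned}
$$

The two series converge because $q>3d$ and $2p>d+q$, respectively. This proves (3.3). $\square$

4.2. *Proof of Theorem* 3.2. We first construct $\phi$. Fix an even integer $P\ge p$ and a small $\eta>0$. For large $n$, let $m=\lfloor\eta n\rfloor$ and

$$
D(v)=\frac1{2m+1}\sum_{|j|\le m}\cos(jv),\qquad
B(v)=\sum_{m/2\le j\le m}\binom mj\sin^{2j}(v/2)\cos^{2(m-j)}(v/2).
$$

Both are real, even trigonometric polynomials of degree at most $m$. For $|v|\le\pi$ we have $|D(v)|\le1\wedge[\pi/\{(2m+1)|v|\}]$. Since $B(v)$ is a binomial tail probability with success probability $\sin^2(v/2)$, it lies in $[0,1]$ and is at least $\frac12$ on $[\pi/2,\pi]$. Also $B(v)\le2^m|\sin(v/2)|^m\le|v|^m$.

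Define $\phi$ by

$$
\phi^{\rm Ft}(u)=\prod_{\ell=1}^dD(u_\ell)^P+n^{-d}B(u_1). \tag{4.5}
$$

Then $\phi$ is real and sums to 1. Its support has radius at most $Pm\sqrt d$, which is at most $\lambda_n$ if $\eta$ is small. At $u=t/n$, the first term in (4.5) is $O(\langle t\rangle^{-p})$ throughout $\mathcal A_n$. The second is at most $n^{-d}$ everywhere, and at most $2^{-m}=O(n^{-p})$ when $\|t\|\le n/2$. As $p>d$, condition (3.2) follows.

Write $\mathbf 1=(1,\dots,1)$. Both terms in (4.5) are nonnegative, and $D(t_\ell/n)\ge\cos(\eta t_\ell)$ when $\eta|t_\ell|\le\pi$. So, for $\eta$ sufficiently small,

$$
\phi_n^{\rm Ft}\ge\tfrac12\ \text{ on }Q_{\mathbf 1},\qquad
\phi_n^{\rm Ft}\ge\tfrac12n^{-d}\ \text{ on }[n\pi/2,n\pi]^d. \tag{4.6}
$$

Now consider a box $Q_k\subseteq\mathcal A_n$ with every $k_\ell\ge1$, and put $\delta_k=h\langle k\rangle^q$. On this box $t_\ell\gtrsim1$ and $n\sin(t_\ell/2n)\asymp t_\ell$. Hence

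$$
w|\psi_n^{\rm Ft}|\asymp s_1\cdots s_d,\qquad w\rho_n\asymp\delta_k.
$$

Let $E_k$ be the part of $Q_k$ on which

$$
\tfrac12a(\delta_k\wedge1)\le s_1\cdots s_d\le a(\delta_k\wedge1),
$$

where the constant $a\in(0,e^{-1}]$ is so small that $x\le\frac12$ on every $E_k$. By (3.1), $H\ge\frac14|\phi_n^{\rm Ft}|^2$ on $E_k$.

The negative logarithm of a product of $d$ independent uniform variables has the Gamma$(d,1)$ distribution. The product therefore has density $\{\log(1/y)\}^{d-1}/(d-1)!$ on $(0,1)$, and it follows that

$$
\operatorname{vol}(E_k)\gtrsim G(\delta_k). \tag{4.7}
$$

Note also that $G(\delta)\asymp G(\delta')$ whenever $\delta\asymp\delta'$.

On $E_{\mathbf 1}$ we have $|\psi_n^{\rm Ft}|\asymp\rho_n\asymp h$, so that $M\asymp h$ and $x\asymp1$. By (3.1), (4.6) and (4.7),

$$
n^d\,\mathrm{MSSE}\gtrsim(\nu_nh^{-2}+1)G(h).
$$

The number of boxes $Q_k$ contained in $[n\pi/2,n\pi]^d$ is of order $n^d$, and each has $\delta_k\asymp hn^q$. On the corresponding sets $E_k$ we have $H\gtrsim n^{-2d}$, by (4.6). Hence (4.7) gives

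$$
n^d\,\mathrm{MSSE}\gtrsim n^{-d}G(hn^q).
$$

The right-hand sides of the last two displays add to $R_n$. $\square$
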